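\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\SpinC}{\mathrm{Spin}^{c}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\SW}{SW}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\HM}{\widehat{\mathit{HM}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\HMred}{\mathit{HM}_{\mathrm{red}}}

\title[On Circle-Bundles, Torus Knots, and Surfaces of General Type]
{On Circle-Bundles, Torus Knots, and\\ Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that a
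surface of general type cannot be cut into two pieces with $b_2^+>0$
along a circle bundle of genus $g$ and Euler number $|n|\geq 2g-1$.
The analysis of monopoles on the circle bundle is replaced by a skein
induction, which ends at $n$-surgery on the $(2,2g+1)$ torus knot.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Write $Y(n,g)$ for the oriented circle bundle of Euler number $n$ whose
base is a closed, oriented surface of genus $g$. The purpose of this
note is to give a simpler proof of the following result.

\begin{theorem}[Ozsv\'ath--Szab\'o~\cite{OS}]
\label{thm:GenType}
Let $X$ be a complex surface of general type, and suppose that
$|n|\geq 2g-1$. Then there is no smooth decomposition
$X=X_1\cup_Y X_2$ with $Y\cong Y(n,g)$ in which $b_2^+(X_1)$ and
$b_2^+(X_2)$ are both positive.
\end{theorem}

Here $b_2^+(X_i)$ is the number of positive eigenvalues of the
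intersection form of $X_i$. Examples in~\cite{OS} show that neither the
bound on $n$ nor the condition on $b_2^+$ can be relaxed, and that the
statement fails for elliptic surfaces.

As in~\cite{OS}, the heart of the matter is a vanishing theorem for sums
of Seiberg-Witten invariants. The original proof rests on the
determination by Mrowka, Ozsv\'ath and Yu~\cite{MOY} of the monopoles
on $Y(n,g)$ and the flow lines between them, together with a further
perturbation from~\cite{HigherType}. It then uses Morse-Bott gluing
along symmetric products of the base, and Macdonald's description of
their cohomology. Later work provides a second route. The reduced
Heegaard Floer homology of $Y(n,g)$ is computed
in~\cite[Section~5]{IntSurg}, from the knot Floer complex of the
Borromean knot and the mapping cone formula, and the answer can be
carried over to Seiberg-Witten theory by the isomorphism of Kutluhan,
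Lee and Taubes~\cite{KLT}. (See Li and Ye~\cite{LiYe} for an instanton
counterpart of this computation.)

We use none of these results. From monopole Floer
homology~\cite{KM,KMOS} we take only the general properties listed in
Section~\ref{sec:Proof}, and with them we count generators. The Floer
homology of $Y(n,g)$, for $n\neq 0$, is a module of rank
$|n|\,2^{2g}$. By resolving the crossings of the braid
$\sigma_1\cdots\sigma_{2g}$ one at a time, we show that it can be
generated by $|n|\,2^{2g}$ elements when $|n|\geq 2g-1$. It is
therefore free, and the vanishing theorem follows.

This induction is the contribution of the note; the techniques in it
have precedents. Skein inductions for the Floer homology of branched
double covers are due to Ozsv\'ath and Szab\'o~\cite{Branched}, and
Roberts~\cite{Roberts} applied them to the knot Floer homology of a
lifted braid axis. In genus one, exact triangles leading from the
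trefoil to surgeries on the Borromean rings appear
in~\cite[Section~8]{AbsGraded}. Our base case,
Lemma~\ref{lem:TorusKnot}, is known, and its proof is the monopole
version of an argument of Lisca and Stipsicz~\cite{LS}. The concluding
step with basic classes is a shortened form of the one in~\cite{OS}.

In Section~\ref{sec:Proof} we state and prove the vanishing theorem,
and then deduce Theorem~\ref{thm:GenType}.

\section{The Vanishing Theorem}
\label{sec:Proof}

All three- and four-manifolds below are smooth, compact, connected and
oriented. For a closed four-manifold $X$ with $b_2^+(X)>1$, let
$\SW_X(\spinc)\in\Z$ be the Seiberg-Witten invariant of the $\SpinC$
structure $\spinc$. Given a decomposition $X=X_1\cup_Y X_2$, write
$\spinc'\sim\spinc$ if $\spinc'$ and $\spinc$ have isomorphic
restrictions to $X_1$ and to $X_2$. Equivalently, $\spinc'-\spinc$ lies
in the image of the Mayer-Vietoris map
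$\delta\colon H^1(Y;\Z)\to H^2(X;\Z)$.

\begin{theorem}
\label{thm:Vanishing}
Let $X=X_1\cup_Y X_2$ be a closed four-manifold, where $Y\cong Y(n,g)$
with $|n|\geq 2g-1$, and $b_2^+(X_i)>0$ for $i=1,2$. Then for every
$\SpinC$ structure $\spinc$ on $X$,
$$\sum_{\spinc'\sim\spinc}\SW_X(\spinc')\equiv 0 \pmod 2.$$
\end{theorem}

Let $\F=\Z/2\Z$ and $\Ring=\F[[U]]$. For a closed three-manifold $Y$, let
$\HM(Y)=\bigoplus_\spinct\HM(Y,\spinct)$ be the monopole Floer group
denoted $\HM_\bullet(Y)$ in~\cite{KM}, with coefficients in $\F$. It is
a finitely generated $\Ring$-module. Inverting $U$ gives the group
$\HMbar(Y)$, and the torsion submodule of $\HM(Y)$ is the reduced group
$\HMred(Y)$. We use the following standard facts; summaries of the
theory are in~\cite[Section~3]{KM} and~\cite[Section~2]{KMOS}.

\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

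\item\label{F:Rank}
\emph{Rank.} If the triple cup product on $H^1(Y;\Z)$ vanishes and
$c_1(\spinct)$ is torsion, then $\HM(Y,\spinct)$ has rank $2^{b_1(Y)}$
over $\Ring$ (\cite[Section~35.1]{KM}; see also~\cite[Theorem~A]{LME}).

\item\label{F:PSC}
\emph{Positive scalar curvature.} If $Y$ has a metric of positive
scalar curvature, then $\HMred(Y)=0$ \cite[Proposition~36.1.3]{KM}. In
particular, $\HM(S^3)\cong\Ring$ and $\HM(L(p,q))\cong\Ring^p$.

\item\label{F:Adjunction}
\emph{Adjunction.} If $\Sigma$ is a closed surface of genus $g\geq 1$
and $\langle c_1(\spinct),[\Sigma]\rangle>2g-2$, then
$\HM(S^1\times\Sigma,\spinct)=0$ \cite[Section~40.1]{KM}.

\item\label{F:Maps}
\emph{Cobordisms.} A $\SpinC$ cobordism $(W,\spinc)$ induces an
$\Ring$-linear map $\HM(W,\spinc)$. Between rational homology spheres,
this map is homogeneous of degree $c_1(\spinc)^2/4$ plus a constant
depending only on $W$. If $W$ is a composite of two cobordisms, then
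the composite of the maps induced by the restrictions of $\spinc$ is
$\sum_{\spinc'\sim\spinc}\HM(W,\spinc')$. The map $\HM(W,\spinc)$ is
unchanged if we blow up $W$ and extend $\spinc$ so that $c_1$ is
$\pm1$ on the exceptional sphere
\cite[Sections~26, 28.3 and~39.3]{KM}.

\item\label{F:Triangle}
\emph{Exact triangle.} Call three manifolds a \emph{triad} if they are
the Dehn fillings of a manifold with torus boundary along three
curves, any two of which meet once. Their groups $\HM$, suitably
ordered, form an exact triangle of $\Ring$-modules
\cite[Theorem~2.4]{KMOS}. For a knot $T\subset S^3$, the triangle
reads
$$\HM(S^3)\to\HM(S^3_n(T))\to\HM(S^3_{n+1}(T))\to\HM(S^3),$$
and the first map is $\sum_\spinc\HM(W,\spinc)$, where $W$ is the
$n$-framed two-handle cobordism.

\item\label{F:Pairing}
\emph{Pairing.} If $X=X_1\cup_Y X_2$ is closed and both $b_2^+(X_i)$
are positive, then $\sum_{\spinc'\sim\spinc}\SW_X(\spinc')$ is
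congruent mod $2$ to the value of a bilinear pairing
$$\HMred(Y)\times\HMred(-Y)\longrightarrow\F$$
on the relative invariants of $(X_1,\spinc|_{X_1})$ and
$(X_2,\spinc|_{X_2})$. This is~\cite[Equation~(3.22)]{KM}, with the
$\SpinC$ structures on the two sides held fixed;
compare~\cite[Section~2]{AgolLin}.
\end{enumerate}

Let $\mu(Y)$ be the least number of generators of the $\Ring$-module
$\HM(Y)$; equivalently, $\mu(Y)=\dim_\F\HM(Y)/U\HM(Y)$. Since $\Ring$ is
a principal ideal domain, passing to a submodule or to a quotient does
not increase the number of generators needed. So~\eqref{F:Triangle}
gives
\begin{equation}
\label{eq:Triad}
\mu(Y_1)\leq\mu(Y_2)+\mu(Y_3)
\end{equation}
for any triad $Y_1,Y_2,Y_3$, taken in any order.

Let $T_g$ be the right-handed $(2,2g+1)$ torus knot, which has genus
$g$. The hypothesis on the Euler number enters through the following
lemma.

\begin{lemma}
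\label{lem:TorusKnot}
If $n\geq 1$ and $n\geq 2g-1$, then $\mu(S^3_n(T_g))=n$.
\end{lemma}

\begin{proof}
For $g=0$ the manifold is a lens space, so assume $g\geq 1$. Let $W$ be
the two-handle cobordism from $S^3$ to $S^3_n(T_g)$. We claim that
$\HM(W,\spinc)=0$ for every $\spinc$.

Capping off a Seifert surface gives a surface $\Sigma\subset W$ of genus
$g$ and square $n$. Orient it so that
$\langle c_1(\spinc),[\Sigma]\rangle\geq 0$. Blow up $n$ points of
$\Sigma$ to obtain a cobordism $W'$, in which the proper transform
$\Sigma'$ has square zero. Extend $\spinc$ to $\spinc'$, with $c_1$
equal to $-1$ on each exceptional sphere. Then
$$c:=\langle c_1(\spinc'),[\Sigma']\rangle
=\langle c_1(\spinc),[\Sigma]\rangle+n>2g-2.$$
The incoming boundary of $W'$ is the boundary of a deleted four-ball,
and we may take this ball to lie inside a tubular neighborhood
$D^2\times\Sigma'$. Thus $W'$ is a composite of two cobordisms meeting
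along $S^1\times\Sigma'$. The image of $\delta$ for this decomposition
is generated by $\PD[\Sigma']$, because each torus $S^1\times\gamma$
bounds $D^2\times\gamma$. By~\eqref{F:Adjunction} and the composition
law,
$$\sum_{j\in\Z}\HM\bigl(W',\spinc'+j\,\PD[\Sigma']\bigr)=0.$$
The $j$-th $\SpinC$ structure has $c_1^2=c_1(\spinc')^2+4jc$, and $c>0$.
So the terms have distinct degrees, and each of them vanishes. The term
$j=0$ is $\HM(W,\spinc)$ by the blow-up formula, which proves the claim.

The exact triangle now becomes a short exact sequence
$$0\longrightarrow\HM(S^3_n(T_g))\longrightarrow\HM(S^3_{n+1}(T_g))
\longrightarrow\Ring\longrightarrow 0,$$
which splits. Hence $\mu(S^3_n(T_g))-n$ is independent of $n\geq 2g-1$.
It is zero for $n=4g+1$, since $S^3_{4g+1}(T_g)$ is a lens
space~\cite{Moser}.
\end{proof}

We now pass from torus knots to circle bundles.

\begin{prop}
\label{prop:Generators}
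Suppose that $n\geq 1$ and $n\geq 2g-1$. Then $\mu(Y)\leq n\,2^{2g}$,
where $Y$ is $Y(n,g)$ with one of its two orientations.
\end{prop}

\begin{proof}
Fix $n$, and fix an unknot $A\subset S^3$. Let $L\subset S^3-A$ be a link
whose linking number with $A$ is odd. In the double cover of $S^3$
branched along $L$, the preimage of $A$ is a knot $\widetilde A$, framed
by the preimage of the Seifert longitude of $A$. Let $M(L)$ be the
result of $n$-surgery on $\widetilde A$, and abbreviate $\mu(M(L))$ to
$\mu(L)$. This number depends only on the isotopy class of $L$ in
$S^3-A$.

Draw $L$ in an annulus around $A$, and let $L'$ and $L''$ be the two
resolutions of a crossing. The three links agree outside a ball
disjoint from $A$. In each case the preimage of this ball is a solid
torus, and the meridians of the three solid tori meet pairwise once
(\cite{Montesinos}; see also~\cite[Section~2]{Branched}). So $M(L)$,
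$M(L')$ and $M(L'')$ form a triad, and~\eqref{eq:Triad} gives
\begin{equation}
\label{eq:Skein}
\mu(L')\leq\mu(L)+\mu(L'').
\end{equation}
For example, the resolutions of a small kink added to $L$ are
$L\sqcup O$ and $L$, where $O$ is a small split unknot. Hence
\begin{equation}
\label{eq:Circle}
\mu(L\sqcup O)\leq 2\mu(L).
\end{equation}

For $0\leq k\leq 2g$, let $L_{g,k}$ be the closure, with axis $A$, of
the braid $\sigma_1\sigma_2\cdots\sigma_k$ on $2g+1$ strands. We make
three observations about these links.

\smallskip
(a) \emph{$M(L_{g,0})$ is $Y(n,g)$, up to orientation.} The braid is
trivial, so the exterior of $\widetilde A$ is $S^1\times F$, where $F$
is the double cover of a disk branched at $2g+1$ points. This surface
has genus $g$ and one boundary component. The meridian of
$\widetilde A$ is the fiber $S^1$, and its longitude is $\partial F$.
Filling along $n[S^1]+[\partial F]$ gives the circle bundle of genus $g$
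and Euler number $\pm n$.

\smallskip
(b) \emph{$M(L_{g,2g})$ is $S^3_n(T_g)$.} Realize $A$ and $L_{g,2g}$ as
the links at the origin of the curves $w=0$ and $w=z^{2g+1}$ in $\C^2$.
The weighted homogeneous map
$$(z,u)\longmapsto(z,w)=(z,\,u^2+z^{2g+1})$$
induces a double cover $S^3\to S^3$ branched along $L_{g,2g}$. The
preimage of $A$ is the link of $u^2+z^{2g+1}=0$, which is $T_g$. Its
framing is the Seifert framing, as the preimage of a disk spanning $A$
is a Seifert surface.

\smallskip
(c) \emph{For $0\leq k<2g$, one resolution of the crossing
$\sigma_{k+1}$ in $L_{g,k+1}$ is $L_{g,k}$. The other is $L_{g-1,k-1}$
if $k>0$, and $L_{g-1,0}\sqcup O$ if $k=0$.} The first resolution simply
deletes $\sigma_{k+1}$ from the braid word. The second joins the
strands in positions $k+1$ and $k+2$ by a cap and a cup. Position $k+2$
meets no other crossing, and position $k+1$ meets only $\sigma_k$. So
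these two strands form a thin finger running around the annulus, and we
retract it by sliding the cup along them. If $k=0$, the finger shrinks
to a small circle $O$. If $k>0$, it shrinks to a kink at $\sigma_k$,
which a Reidemeister~I move removes. What remains is the closure of
$\sigma_1\cdots\sigma_{k-1}$ on $2g-1$ strands.

\smallskip
We now prove, by induction on $2g-k$, that
\begin{equation}
\label{eq:Bound}
\mu(L_{g,k})\leq n\,2^{2g-k}
\qquad\text{for all $g$ and $k$ with } 0\leq k\leq 2g\leq n+1.
\end{equation}
For $k=2g$, this follows from (b) and Lemma~\ref{lem:TorusKnot}. For
$0<k<2g$, observation (c) and~\eqref{eq:Skein} give
$$\mu(L_{g,k})\leq\mu(L_{g,k+1})+\mu(L_{g-1,k-1})
\leq n\,2^{2g-k-1}+n\,2^{2g-k-1}.$$
For $0=k<2g$, we use~\eqref{eq:Circle} as well, and get
$$\mu(L_{g,0})\leq\mu(L_{g,1})+2\mu(L_{g-1,0})
\leq n\,2^{2g-1}+2n\,2^{2g-2}.$$
This proves~\eqref{eq:Bound}. By (a), the proposition is the case $k=0$.
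\end{proof}

\vskip.3cm
\noindent{\bf Proof of Theorem~\ref{thm:Vanishing}.}
By~\eqref{F:Pairing}, it suffices to show that $\HMred(Y)=0$ for one of
the two orientations of $Y$. If $n=0$, then $g=0$ and
$Y=S^1\times S^2$, so~\eqref{F:PSC} applies. Otherwise we may assume
$n\geq 1$, since $Y(-n,g)=-Y(n,g)$. Orient $Y$ as in
Proposition~\ref{prop:Generators}.

By the Gysin sequence, $H^1(Y;\Z)\cong\Z^{2g}$ is pulled back from the
base, so the triple cup product vanishes. The same sequence gives
$H^2(Y;\Z)\cong\Z^{2g}\oplus\Z/n\Z$, so there are $n$ torsion $\SpinC$
structures. By~\eqref{F:Rank}, the rank of $\HM(Y)$ is at least
$n\,2^{2g}$. By Proposition~\ref{prop:Generators}, this module is
generated by $n\,2^{2g}$ elements. It is therefore free, and its torsion
submodule $\HMred(Y)$ is zero.
\qed
\vskip.3cm

For the application, we recall the Seiberg-Witten invariants of a
surface $X$ of general type with $b_2^+(X)>1$ (see~\cite{FriedMorg}, or
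\cite[Chapter~7]{Morgan} together with the blow-up formula
of~\cite{FS}). Let $K$ be the pull-back of the canonical class of the
minimal model, and let $E_1,\ldots,E_r$, with $r\geq 0$, be the
exceptional classes. These classes are pairwise orthogonal, with
$K^2>0$ and $E_i^2=-1$. Exactly $2^{r+1}$ $\SpinC$ structures have
non-zero invariant, and for each of them the invariant is $\pm1$. Their
first Chern classes, the \emph{basic classes}, are the distinct elements
$$\pm K\pm E_1\pm\cdots\pm E_r\in H^2(X;\R).$$

\vskip.3cm
\noindent{\bf Proof of Theorem~\ref{thm:GenType}.}
Suppose that $X$ has such a decomposition. Then $b_2^+(X)>1$. Let
$I=\delta H^1(Y;\R)\subset H^2(X;\R)$. The intersection form vanishes on
$I$: this space is spanned by the duals of surfaces in $Y$, and any two
such surfaces can be pushed into disjoint parallel copies of $Y$.

Every basic class $\kappa$ has odd invariant, so
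Theorem~\ref{thm:Vanishing} provides a basic class $\kappa'\neq\kappa$
with $(\kappa-\kappa')/2\in I$. Applying this to $\kappa=K+\sum E_i$ and
to $\kappa=K-\sum E_i$, we obtain non-zero elements of $I$ of the form
$$x=aK+\sum_{i\in P}E_i,\qquad y=bK-\sum_{i\in Q}E_i,$$
where $a,b\in\{0,1\}$ and $P,Q\subset\{1,\ldots,r\}$. Since $x^2=y^2=0$,
while the $E_i$ span a negative-definite subspace, we must have
$a=b=1$. But then
$$0=x\cdot y=K^2+|P\cap Q|>0,$$
a contradiction.
\qed

\subsection{Final Remarks}

The vanishing theorem of~\cite{OS} is finer than
Theorem~\ref{thm:Vanishing}: it holds over $\Z$, and for certain
restrictions $\spinc|_Y$ it shows that the terms of the sum vanish
individually. Theorem~\ref{thm:GenType} needs neither refinement, and we
have not reproved them.

The two proofs account for the number $2g-1$ in different ways.
In~\cite{OS}, the inequality $|n|\geq 2g-1$ ensures that each $\SpinC$
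structure on $Y(n,g)$ carries at most one irreducible critical manifold.
Here it is used only in Lemma~\ref{lem:TorusKnot}, where it says that a
surface of genus $g$ and square $|n|$ violates the adjunction inequality
in every $\SpinC$ structure. This explains directly the resemblance to
the adjunction inequality that was pointed out in~\cite{OS}.

\end{document}
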